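# NMSSM with vectorlike particles: the maximal diphoton rate and the diphoton excesses at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a closed-form one-loop bound on the couplings of singlets to vectorlike matter in supersymmetric models that stay perturbative up to the unification scale. It holds for any number of singlets, any flavor structure and any additional Yukawa couplings, and it limits the diphoton rate of a singlet pseudoscalar at every mass. In the next-to-minimal supersymmetric standard model (NMSSM) with a $10+\overline{10}$, we construct two points and prove that their couplings stay finite. The first doubles the 750 GeV rate found by Tang and Zhu under the same mass limits. The second gives the central value of the present 95.4 GeV excess with vectorlike quarks at 1.6 TeV. Conversely, that central value requires a vectorlike quark below about 1.9 TeV.

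## I. Introduction

The ATLAS and CMS collaborations have reported several hints of a diphoton resonance. The one near 750 GeV disappeared with more data [1]. An excess remains at 95.4 GeV, with local significances of $2.9\sigma$ at CMS [2] and $1.7\sigma$ at ATLAS. Its combined strength, relative to a standard model (SM) Higgs boson of that mass, is $\mu_{\gamma\gamma}=0.24^{+0.09}_{-0.08}$ [3]. It is not established, since the global significance at CMS is only $1.3\sigma$.

Tang and Zhu [4] studied the 750 GeV excess in the NMSSM with vectorlike (VL) $SU(5)$ multiplets whose masses come entirely from the singlet vacuum expectation value [5]. Their $10+\overline{10}$ benchmark gave 2.31 fb, below the later combined fit of $4.7^{+1.2}_{-1.1}$ fb quoted in Ref. [6]. Hall, Harigaya and Nomura [6] and Nilles and Winkler [7] obtained larger rates with explicit mass terms or sfermion loops. Ref. [6] also argued that the excess could not be explained if the masses come from a singlet stabilized by a perturbative cubic coupling. Both papers find the largest couplings numerically from chosen boundary conditions. Bae et al. [8] obtained a general bound from the running gauge couplings, and treated the Yukawa couplings numerically for one representation with a universal coupling. Integrated forms of the Yukawa equations and their Landau-pole conditions were studied in Refs. [9].

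For the 95 GeV excess, a singlet with VL fermions was considered by Fox and Weiner [10], and an axion-like particle by Mariotti et al. [11]. For a scalar, and the larger rate quoted in 2017, Ref. [10] found that light colored particles are needed.

In this paper we replace the choice of boundary conditions by an inequality valid on the whole parameter space, Eq. (5). We then show that the model of Refs. [4, 5], with no new fields or mass terms, reaches 4.6 fb at 750 GeV under the mass limits of 2015. We also show that it gives $\mu_{\gamma\gamma}\simeq0.24$ at 95.4 GeV with VL quarks above the present limit for decays to light quarks. We work with one-loop running and a common threshold. Our numbers are evaluations of the displayed formulas, and no scan or simulation is used.

## II. The Model and the Bound on Its Couplings

The superpotential is

$$W=\lambda SH_uH_d+\frac{\kappa}{3}S^3+y_tQ_3H_uU_3+\sum_i\lambda_iS\bar\Phi_i\Phi_i ,\tag{1}$$

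with $\Phi_i=D,L$ for each $5+\overline5$ and $\Phi_i=Q,U,E$ for the $10+\overline{10}$. The soft terms are those of Ref. [4]. The VL fermions have masses $M_i=\lambda_iv_s$, the higgsino has $M_H=\mu_{\rm eff}=\lambda v_s$, and $v=174$ GeV. Electroweak contributions to the charged fermion masses are neglected.

We use the variable $s=\ln(Q/Q_0)/8\pi^2$ with $Q_0=1.5$ TeV, and a prime denotes $d/ds$. The gauge couplings, with $g_1$ in $SU(5)$ normalization, are

$$g_1^{-2}=4.55-(6.6+N)s,\quad g_2^{-2}=2.47-(1+N)s,\quad g_3^{-2}=0.935+(3-N)s .\tag{2}$$

Here $N$ counts the $5+\overline5$ pairs, and a $10+\overline{10}$ counts as three. Unification occurs near $s_G=0.38$, or $1.6\times10^{16}$ GeV.

For a representation $r$ of the SM group, with dimension $d_r$ and Casimirs $C_a(r)$, define

$$G_r=4\sum_aC_a(r)g_a^2,\qquad \mathcal E_r(s)=e^{-\int_0^sG_r},\qquad J_r(s)=\frac{\int_s^{s_G}\mathcal E_r}{\mathcal E_r(s)},\qquad I_r=J_r(0).\tag{3}$$

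The cases we need are listed below, where $e_r$ is the sum of the squared electric charges.

| $r$ | $d_r$ | $e_r$ | $G_r$ |
|---|---|---|---|
| $Q$ | 6 | 5/3 | $\frac{16}3g_3^2+3g_2^2+\frac1{15}g_1^2$ |
| $U$ | 3 | 4/3 | $\frac{16}3g_3^2+\frac{16}{15}g_1^2$ |
| $D$ | 3 | 1/3 | $\frac{16}3g_3^2+\frac4{15}g_1^2$ |
| $L,H$ | 2 | 1 | $3g_2^2+\frac35g_1^2$ |
| $E$ | 1 | 1 | $\frac{12}5g_1^2$ |

The bound holds in a much larger class of theories than (1). Take any renormalizable supersymmetric theory with the SM gauge group and couplings $\sum_{a,r}S_a\bar\Phi_r\lambda_r^a\Phi_r$. The $S_a$ are singlets, there are $n_r$ VL pairs in the complex representation $r$, and the $\lambda_r^a$ are arbitrary complex matrices. Any other superpotential terms are allowed. For any set $R$ of these representations, put

$$\Delta^2=\sup_{0\le s<s_G}\Big(\sum_{r\in R}d_rn_rJ_r\Big)\Big(\sum_{r\in R}\frac{d_rn_r}{J_r}\Big).\tag{4}$$

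*If the one-loop couplings are finite up to $s_G$, then for every unit vector $u$ the matrices $\lambda_r=\sum_au_a^*\lambda_r^a$ at $Q_0$ satisfy*

$$\boxed{\ \sum_{r\in R}d_rI_r\,{\rm Tr}\,\lambda_r\lambda_r^\dagger\le\frac{\Delta}{\Delta+2}\ }\tag{5}$$

To prove this, start from the general one-loop equations [12],

$$2(\lambda_r^a)'=\sum_b\gamma_S^{ab}\lambda_r^b+\bar\gamma_r\lambda_r^a+\lambda_r^a\gamma_r-G_r\lambda_r^a .\tag{6}$$

The $\gamma$'s are blocks of the Gram matrix $\frac12\sum_{mn}Y^{imn}Y^{jmn*}$ of all cubic couplings. Discarding terms in this sum gives the matrix inequalities

$$\gamma_S\ge\gamma_R\equiv\sum_{r\in R}d_rP_r,\qquad \bar\gamma_r\ge\lambda_r\lambda_r^\dagger,\qquad \gamma_r\ge\lambda_r^\dagger\lambda_r ,\tag{7}$$

where $P_r^{ab}={\rm Tr}\,\lambda_r^a\lambda_r^{b\dagger}$.

Now consider the positive semidefinite matrix $X(s)=\sum_{r\in R}d_rJ_rP_r$, which vanishes at $s_G$. Since $J_r'=G_rJ_r-1$, the gauge terms cancel in its derivative:

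$$X'=\tfrac12\{\gamma_S,X\}-\gamma_R+\sum_{r\in R}d_rJ_rT_r,\qquad T_r^{ab}={\rm Tr}\big(\bar\gamma_r\lambda_r^a\lambda_r^{b\dagger}+\lambda_r^a\gamma_r\lambda_r^{b\dagger}\big).\tag{8}$$

At a given $s$, let $\xi$ be the largest eigenvalue of $X$ and $u$ a corresponding unit eigenvector. Write $p_r=u^\dagger P_ru$ and $\eta=\sum d_rp_r$, so that $\xi=\sum d_rJ_rp_r$. By (7), and because $\lambda_r$ has rank at most $n_r$,

$$u^\dagger T_ru\ge2\,{\rm Tr}(\lambda_r\lambda_r^\dagger)^2\ge 2p_r^2/n_r .$$

With $\omega=\sum d_rJ_rp_r^2/n_r$, the Cauchy–Schwarz inequality gives $\xi^2\le\omega\sum d_rn_rJ_r$ and $\eta^2\le\omega\sum d_rn_r/J_r$. Hence $\omega\ge\xi\eta/\Delta$, and

$$u^\dagger X'u\ge\eta\left[\Big(1+\frac2\Delta\Big)\xi-1\right].\tag{9}$$

Since $\xi(s+\delta)\ge u^\dagger X(s+\delta)u$, the right side of (9) also bounds the lower right derivative of $\xi$ from below. If $\xi(0)>\Delta/(\Delta+2)$, the continuous function $\xi$ could therefore never decrease. This contradicts $\xi(s_G)=0$ and proves (5).

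The constant is optimal for a single representation. With one singlet, $n$ equal couplings $\lambda_r$ and no others, Eq. (6) has a finite solution exactly when $(d_rn+2)\lambda_r^2I_r<1$. This is the familiar quasi-fixed-point condition [13], and its boundary saturates (5) with $\Delta=d_rn$.

## III. The LHC Diphoton Excesses in the Model

As in Ref. [4], the resonance is the singlet-like pseudoscalar $a$, and all new charged fermions are heavier than $m_a/2$. The leading-order widths are [14]

$$\Gamma_{\gamma\gamma}=\frac{\alpha^2m_a^3F_\gamma^2}{128\pi^3v_s^2},\qquad \Gamma_{gg}=\frac{\alpha_3^2m_a^3F_g^2}{64\pi^3v_s^2},\tag{10}$$

$$F_\gamma=\sum_ie_if_i,\qquad F_g=\sum_{i\ \rm colored}\frac{d_i}3f_i,\qquad f_i=\frac{\arcsin^2\sqrt{\tau_i}}{\tau_i},\qquad\tau_i=\frac{m_a^2}{4M_i^2}.$$

The higgsino is included in $F_\gamma$. The function $f$ increases from 1 for a heavy fermion to $\pi^2/4$ at threshold.

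For given masses the widths depend only on $v_s$, and Eq. (5) becomes

$$v_s^2\ge\Big(1+\frac2\Delta\Big)\sum_{i\in R}d_iI_iM_i^2 .\tag{11}$$

Explicit masses or more singlets do not remove the ceiling on the rate. In that case $F_\gamma/v_s$ is replaced by $\sum_ie_if_i\lambda_{ii}/M_i$, with $\lambda_{ii}$ the diagonal pseudoscalar couplings in the mass basis. Taking $R$ to contain all the representations in the loop, Eq. (5) and the Cauchy–Schwarz inequality give

$$\Gamma_{\gamma\gamma}\le\frac{\alpha^2m_a^3}{128\pi^3}\,\frac{\Delta}{\Delta+2}\sum_i\frac{e_i^2f_i^2}{d_iI_iM_i^2}.\tag{12}$$

The gluon-fusion cross section is proportional to $\Gamma_{gg}$. At 750 GeV we use the normalization of Ref. [4], which is 186 fb for $\Gamma_{gg}=0.0261$ GeV. Its benchmark has

$$v_s=0.9\text{ TeV},\qquad(\lambda_Q,\lambda_U,\lambda_E,\lambda,\kappa)=(0.73,\,0.58,\,0.46,\,0.56,\,0.30),\tag{13}$$

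so $F_\gamma=6.385$ and $F_g=3.510$. With $\alpha^{-1}=127.9$ and $\alpha_3=0.090$, Eq. (10) reproduces both widths quoted there. Thus

$$\sigma_{\gamma\gamma}(750\text{ GeV})=2.33\text{ fb}\,\Big(\frac{F_\gamma}{6.385}\Big)^2\Big(\frac{0.9\text{ TeV}}{v_s}\Big)^2{\rm Br}(a\to gg).\tag{14}$$

At 95 GeV we rescale the SM cross section, following Ref. [10]. The inputs are $\sigma^{\rm SM}_{gg}=76.3$ pb and $\Gamma^{\rm SM}_{gg}=0.15$ MeV [10], a SM diphoton rate of 126 fb [3], and $\alpha^{-1}=137$. Then

$$\mu_{\gamma\gamma}=\frac{76.3\text{ pb}}{126\text{ fb}}\,\frac{\Gamma_{\gamma\gamma}}{\Gamma_{gg}^{\rm SM}}\,{\rm Br}(a\to gg)=\Big(\frac{216\text{ GeV}}{v_s}F_\gamma\Big)^2{\rm Br}(a\to gg).\tag{15}$$

We estimate the uncertainty of this normalization at about 20%. At this mass, $f\le1.087$ for a fermion above 100 GeV and $f\le1.001$ for one above 1 TeV.

### A. The $5+\overline5$ Model

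Consider $N\le3$ copies. The functions $\mathcal E_r$ are smallest for $N=3$. With $z_2=1-4s/2.47$ and $z_1=1-9.6s/4.55$, they are then

$$\mathcal E_D=e^{-5.704s}z_1^{1/36},\qquad\mathcal E_L=z_2^{3/4}z_1^{1/16}.$$

Integration gives $I_D\ge0.153$ and $I_L\ge0.277$. Each $J_r$ lies between $(s_G-s)\mathcal E_r(s_G)$ and $s_G-s$, and $\mathcal E_r(s_G)\ge0.109$. So the ratio of $J_L$ and $J_D$, in either order, is below 9.2, and Eq. (4) gives $\Delta\le8.3N$.

ATLAS excludes a VL quark decaying to a $W$ boson and a light quark below 1.53 TeV [15]. CMS excludes a lepton doublet mixing with the $\tau$ below 1.045 TeV [16]. If we impose these masses on $D$ and $L$, Eq. (11) gives $v_s^2\ge1.67(N+0.24)\text{ TeV}^2$. With $F_\gamma\le1.087+1.335N$,

$$\mu_{\gamma\gamma}<0.14,\quad0.18,\quad0.23\qquad\text{for }N=1,\,2,\,3 .\tag{16}$$

These ceilings are below the central value, although $N=2,3$ are not ruled out at the present precision.

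### B. The $10+\overline{10}$ Model

Here

$$\mathcal E_Q=e^{-5.704s}z_2^{3/4}z_1^{1/144},\qquad\mathcal E_U=e^{-5.704s}z_1^{1/9},\qquad\mathcal E_E=z_1^{1/4},\qquad \mathcal E_H=z_2^{3/4}z_1^{1/16},$$

which give $I_Q=0.130$ and $I_U=0.149$. Since $G_Q\ge G_U$, the ratio $\rho=J_U/J_Q$ lies between 1 and $\mathcal E_U(s_G)/\mathcal E_Q(s_G)=1.73$. For $R=\{Q,U\}$ we get $\Delta^2=\sup[45+18(\rho+1/\rho)]<9.31^2$, and therefore

$$0.94\,\lambda_Q^2+0.54\,\lambda_U^2\le1,\qquad\text{or}\qquad v_s^2\ge0.94M_Q^2+0.54M_U^2 .\tag{17}$$

As a check, the maximal couplings $(\lambda_Q,\lambda_U)=(0.88,0.71)$, found numerically at two loops in Ref. [7], give 1.00 for the left side.

With quarks above 1 TeV and the other charged fermions above 100 GeV, we have $F_\gamma\le5.18$ at 95.4 GeV. Hence

$$\mu_{\gamma\gamma}\le\frac{1.26\text{ TeV}^2}{0.94M_Q^2+0.54M_U^2}.\tag{18}$$

The value 0.24 requires $\min(M_Q,M_U)\lesssim1.9$ TeV, and the value 0.16 requires $\min(M_Q,M_U)\lesssim2.3$ TeV. At 750 GeV, quarks above 1.53 TeV give $F_\gamma\le8.0$, and Eqs. (14) and (17) limit the rate to 0.9 fb.

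To show which rates can be reached, we take the two points in Table I. The couplings of the VL fields to the Higgs doublets are taken to be negligible, as in Ref. [4], and $y_t\sin\beta=0.835$ at $Q_0$.

**Table I.** The two points. Couplings are given at $Q_0$ and masses in GeV. At A, $\sin2\beta=\lambda/2\kappa$.

| | $v_s$ | $\lambda_{Q,U}$ | $\lambda_E$ | $\lambda$ | $\kappa$ | $\tan\beta$ | $m_a$ | $M_{Q,U}$ | $M_E$ | $\mu_{\rm eff}$ |
|---|---|---|---|---|---|---|---|---|---|---|
| A | 900 | 0.445 | 0.42 | 0.43 | 0.28 | 2.14 | 750 | 400.5 | 378 | 387 |
| B | 2100 | 0.76 | 0.10 | 0.112 | 0.06 | 7 | 95.4 | 1596 | 210 | 235 |

Point A obeys the 400 GeV quark limit adopted in Ref. [4]. It has $f_{Q,U}=1.676$, $f_E=2.121$ and $f_H=1.859$, so $F_\gamma=9.006$ and $F_g=5.027$. Keeping the $gg$ and $\gamma\gamma$ channels, as was done there,

$$\sigma_{\gamma\gamma}(750\text{ GeV})=4.6\text{ fb},\tag{19}$$

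compared with 2.31 fb. The electroweak diboson channels lower both numbers by about 10%. The gain comes from the known growth of $f$ near threshold [17], used here for all four fermions at once. Point A is excluded by later data [1, 15] and serves only for comparison with Refs. [4, 6].

Point B has $F_\gamma=5.033$, and we find ${\rm Br}(a\to gg)\simeq0.91$ in Sec. IV. Hence

$$\mu_{\gamma\gamma}\simeq0.24 .\tag{20}$$

The left side of the first inequality in (17) is 0.855 at B. Its diphoton width is therefore at least 85% of the largest one possible for the same fermion masses.

It remains to prove that neither point has a Landau pole, since (5) is only a necessary condition. Put $x_i=\lambda_i^2$, $x_H=\lambda^2$, $x_t=y_t^2$ and $x_\kappa=\kappa^2$. Neglecting the bottom and tau couplings, the one-loop equations are

$$x_i'=x_i(B_i+2x_\kappa-G_i)\quad(i=Q,U,E,H),\qquad x_t'=x_t(B_t-G_t),\qquad x_\kappa'=3x_\kappa(\Sigma+2x_\kappa),\tag{21}$$

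where $G_t=\frac{16}3g_3^2+3g_2^2+\frac{13}{15}g_1^2$ and

$$\Sigma=6x_Q+3x_U+x_E+2x_H,\quad B_{Q,U,E}=\Sigma+2x_{Q,U,E},\quad B_H=\Sigma+2x_H+3x_t,\quad B_t=6x_t+x_H .$$

Consider an interval $[s_0,s_0+h]$ and two positive vectors $x^-$ and $x^+$. Let $\bar\Sigma$ and $\bar B_i$ be the larger of the values of $\Sigma$ and $B_i$ at these two vectors. For $0\le\sigma\le h$ define

$$w=\Big[1-\frac{2x_\kappa^-}{\bar\Sigma}\big(e^{3\bar\Sigma\sigma}-1\big)\Big]^{-1/3},$$

$$\hat x_i=x_i^-\,w\,e^{[\bar B_i-G_i(s_0)]\sigma},\qquad\hat x_t=x_t^-e^{[\bar B_t-G_t(s_0)]\sigma},\qquad\hat x_\kappa=x_\kappa^-w^3e^{3\bar\Sigma\sigma}.\tag{22}$$

*Suppose the bracket in $w$ is positive at $\sigma=h$, and $\hat x(h)\le x^+$ in every component. Then $x(s_0)\le x^-$ implies that $x$ is finite on the interval and $x(s_0+h)\le x^+$.*

Indeed, $w'/w=2\hat x_\kappa$ is increasing, so every component of $\hat x$ is log-convex and hence convex. The positive combinations $\Sigma(\hat x)$ and $B_i(\hat x)$ are then bounded by their endpoint values, and so by $\bar\Sigma$ and $\bar B_i$. The $G_i$ increase with $s$. It follows that $\hat x$ satisfies (21) with "$\ge$" in place of "$=$". Each right side of (21) is nondecreasing in the other variables, so Kamke's comparison theorem [18] gives $x\le\hat x$, as claimed.

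Each pair of consecutive rows for a point in Table II satisfies this hypothesis, as substitution in (22) shows. For example, the first step of B has $\bar\Sigma=5.238$ and

$$\hat x(0.1)=(0.5486,\ 0.6060,\ 0.0161,\ 0.0239,\ 0.545,\ 0.0174).$$

The first rows bound the couplings of Table I. Both points therefore stay finite up to $s_G$, where every coupling is below 2.6 at A and below 1.8 at B. For comparison, Ref. [4] allowed $\kappa=3.5$ at the unification scale.

**Table II.** Upper bounds on the squared couplings. The last column is $w(h)$ for the step ending at that row.

| | $s$ | $x_Q$ | $x_U$ | $x_E$ | $x_H$ | $x_t$ | $x_\kappa$ | $w$ |
|---|---|---|---|---|---|---|---|---|
| A | 0 | 0.199 | 0.199 | 0.177 | 0.185 | 0.86 | 0.079 | |
| | 0.10 | 0.134 | 0.148 | 0.226 | 0.282 | 0.722 | 0.172 | 1.024 |
| | 0.20 | 0.087 | 0.109 | 0.287 | 0.408 | 0.55 | 0.37 | 1.052 |
| | 0.25 | 0.070 | 0.095 | 0.329 | 0.483 | 0.45 | 0.575 | 1.047 |
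| | 0.30 | 0.058 | 0.086 | 0.391 | 0.580 | 0.36 | 1.00 | 1.079 |
| | 0.34 | 0.053 | 0.084 | 0.48 | 0.71 | 0.29 | 1.87 | 1.115 |
| | 0.38 | 0.06 | 0.10 | 0.73 | 1.09 | 0.23 | 6.6 | 1.315 |
| B | 0 | 0.578 | 0.578 | 0.010 | 0.013 | 0.72 | 0.0036 | |
| | 0.10 | 0.549 | 0.607 | 0.017 | 0.024 | 0.55 | 0.0175 | 1.002 |
| | 0.20 | 0.507 | 0.637 | 0.028 | 0.042 | 0.37 | 0.085 | 1.009 |
| | 0.30 | 0.459 | 0.681 | 0.045 | 0.068 | 0.22 | 0.442 | 1.043 |
| | 0.34 | 0.45 | 0.73 | 0.056 | 0.082 | 0.17 | 0.96 | 1.054 |
| | 0.38 | 0.49 | 0.89 | 0.08 | 0.11 | 0.13 | 3.0 | 1.146 |

The earlier benchmark (13) does not stay finite under the one-loop equations. With $Z=\exp\int_0^s\Sigma$, Eq. (21) gives $x_i\ge x_i(0)Z\mathcal E_i$ and $(Z^3/x_\kappa)'=-6Z^3$. A finite solution must then obey

$$\frac1{Z(s)}\le1-\sum_id_ix_i(0)\int_0^s\mathcal E_i,\qquad6x_\kappa(0)\int_0^{s_G}Z^3<1 .\tag{23}$$

At $s=0.19$ the integrals for $Q,U,E,H$ exceed $0.104,\ 0.113,\ 0.179,\ 0.165$. For (13) this gives $Z^3>13$ at all later $s$. The left side of the second condition then exceeds $6\times0.09\times0.19\times13>1.3$. Starting from 1 TeV, as in Ref. [4], changes the integrals by about 2% and leaves the conclusion intact.

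Point A avoids the pole because its quark couplings are well below their quasi-fixed values, which slows the growth of $\kappa$. For the same reason it escapes the argument of Ref. [6], which uses VL couplings of order one at the unification scale.

## IV. The NMSSM Sector

We now check that the Higgs sector has a minimum with the required pseudoscalar, and that other decays do not spoil the signal. The tree-level CP-odd mass matrix, in the doublet–singlet basis, is [19]

$$M_A^2=\frac{2\mu_{\rm eff}(A_\lambda+\kappa v_s)}{\sin2\beta},\qquad M_{AP}^2=\lambda v(A_\lambda-2\kappa v_s),$$

$$M_P^2=\frac{\lambda v^2\sin2\beta}{2v_s}(A_\lambda+4\kappa v_s)-3\kappa A_\kappa v_s .\tag{24}$$

The CP-even matrix, in the basis of the SM-like doublet $h$, the orthogonal doublet $H$ and the singlet, has

$$M_{hh}^2=M_Z^2\cos^22\beta+\lambda^2v^2\sin^22\beta,\qquad M_{HH}^2=M_A^2+(M_Z^2-\lambda^2v^2)\sin^22\beta,$$

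$$M_{SS}^2=\frac{\lambda A_\lambda v^2\sin2\beta}{2v_s}+\kappa v_s(A_\kappa+4\kappa v_s),\qquad|M_{hH}^2|=\tfrac12|(M_Z^2-\lambda^2v^2)\sin4\beta|,$$

$$M_{hS}^2=\lambda v[2\mu_{\rm eff}-(A_\lambda+2\kappa v_s)\sin2\beta],\qquad|M_{HS}^2|=\lambda v|(A_\lambda+2\kappa v_s)\cos2\beta| .\tag{25}$$

The soft Higgs masses are fixed by the stationarity conditions. Our trilinear terms, and the square roots of the absolute values of the matrix elements, are given below in GeV.

| | $A_\lambda$ | $A_\kappa$ | $M_A$ | $M_{AP}$ | $M_P$ | $M_{hh}$ | $M_{SS}$ | $M_{hH}$ | $M_{hS}$ | $M_{HS}$ |
|---|---|---|---|---|---|---|---|---|---|---|
| A | 504 | −733 | 873 | 0 | 750 | 82 | 269 | 37 | 0 | 220 |
| B | 480 | −23.54 | 1009 | 67 | 95.5 | 88 | 246 | 46 | 72 | 117 |

At both points the two matrices are diagonally dominant, and the charged Higgs mass squared $M_A^2+M_W^2-\lambda^2v^2$ is positive. Both points are therefore local minima. They also satisfy $A_\kappa+3\kappa v_s>0$, so the singlet vacuum energy $-\kappa v_s^3(A_\kappa+3\kappa v_s)/3$ lies below that of the origin.

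At A the pseudoscalar is a pure singlet, with no tree-level decay to SM fermions or to a gauge boson and a Higgs boson. We take the gauginos and sfermions to be heavy. The remaining neutralino masses are the absolute values of the roots $m$ of

$$2\kappa v_s-m-\frac{\lambda^2v^2(1-\sin2\beta)}{2(\mu_{\rm eff}-m)}+\frac{\lambda^2v^2(1+\sin2\beta)}{2(\mu_{\rm eff}+m)}=0 .\tag{26}$$

The left side decreases on $|m|<\mu_{\rm eff}$ and is still positive at $m=380$ GeV. All neutralinos are thus heavier than $m_a/2$, and no tree-level two-body decay dilutes (19).

At B the doublet component of $a$ is $M_{AP}^2/(M_A^2-m_a^2)=0.0044$. Its couplings to $b$ and $\tau$ are $0.0044\tan\beta=0.031$ times the SM ones, and its coupling to the top is negligible. Rescaling the SM widths quoted in Ref. [10], in the heavy-top limit for the gluon channel, gives

$$\Gamma_{b\bar b}+\Gamma_{\tau\tau}\simeq(0.031)^2\times2.1\text{ MeV}=2.0\text{ keV},\qquad\Gamma_{gg}\simeq\Big(\frac{3F_gv}{2v_s}\Big)^2\Gamma_{gg}^{\rm SM}=21\text{ keV}.\tag{27}$$

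Together with $\Gamma_{\gamma\gamma}=0.07$ keV, these give the branching ratio 0.91 used in (20). The neutralinos lie above 200 GeV, and the on-shell decays $h\to aa$, $h\to Za$ and $Z\to a\gamma$ are closed.

As in Ref. [4], the VL quarks are assumed to decay through small mixings with the light generations. At B each is heavier than the limit of Ref. [15]. The lepton $E$, if it mixes with the $\tau$, lies above the range 125–150 GeV excluded in Ref. [16].

## V. Conclusions and Discussions

Equation (5) bounds the singlet couplings of every renormalizable supersymmetric model with the SM gauge group that has no one-loop Landau pole below the unification scale. It gives the ceiling (12) on the diphoton width of a singlet pseudoscalar, and additional singlets, flavor structure or Yukawa couplings cannot raise that ceiling. In the NMSSM with a $10+\overline{10}$, point A gives twice the earlier 750 GeV rate. Point B gives the central value of the 95.4 GeV excess with quarks at 1.6 TeV, and Eq. (18) shows that the lightest VL quark cannot then be much heavier.

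These results are not a global fit. Two-loop and threshold effects are omitted, and Ref. [7] finds that two-loop running changes the maximal couplings by at most about 10%. The 125 GeV Higgs mass must come from loops of multi-TeV stops, whose parameters we have left free. Loop corrections to (24) and (25) will shift the required trilinear terms and the CP-even singlet mass. We have not imposed dark matter constraints or recast the electroweakino searches. The quark limit we use applies to one species, and a combined analysis of the three degenerate quarks at B could strengthen it.

The 95.4 GeV interpretation can be tested directly. At the central rate it requires a VL quark below about 1.9 TeV. The diphoton events should come from gluon fusion, and the pseudoscalar cannot account for the $b\bar b$ excess at LEP or the $\tau\tau$ excess at CMS discussed in Ref. [3].

## References

[1] ATLAS Collaboration, Phys. Lett. B 822, 136651 (2021), arXiv:2102.13405.

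[2] CMS Collaboration, Phys. Lett. B 860, 139067 (2025).

[3] T. Biekötter, S. Heinemeyer and G. Weiglein, arXiv:2306.03889.

[4] Y.-L. Tang and S.-h. Zhu, arXiv:1512.08323.

[5] Y.-L. Tang, Phys. Rev. D 90, 075020 (2014), arXiv:1409.5858.

[6] L. J. Hall, K. Harigaya and Y. Nomura, arXiv:1605.03585; see also arXiv:1512.07904.

[7] H. P. Nilles and M. W. Winkler, arXiv:1604.03598.

[8] K. J. Bae, M. Endo, K. Hamaguchi and T. Moroi, arXiv:1602.03653.

[9] G. Auberson and G. Moultaka, hep-ph/9907204; Y. Mambrini and G. Moultaka, hep-ph/0112353.

[10] P. J. Fox and N. Weiner, arXiv:1710.07649.

[11] A. Mariotti, D. Redigolo, F. Sala and K. Tobioka, arXiv:1710.01743.

[12] S. P. Martin, hep-ph/9709356.

[13] C. T. Hill, Phys. Rev. D 24, 691 (1981).

[14] A. Djouadi, Phys. Rept. 459, 1 (2008), hep-ph/0503173.

[15] ATLAS Collaboration, Phys. Rev. D 110, 052009 (2024), arXiv:2405.19862.

[16] CMS Collaboration, Phys. Rev. D 105, 112007 (2022), arXiv:2202.08676.

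[17] A. Bharucha, A. Djouadi and A. Goudelis, arXiv:1603.04464.

[18] E. Kamke, Acta Math. 58, 57 (1932).

[19] U. Ellwanger, C. Hugonie and A. M. Teixeira, Phys. Rept. 496, 1 (2010), arXiv:0910.1785.
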